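\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}

\title{An exact network-specific percolation threshold for undirected networks with clustering and communities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pacs{64.60.ah}{Percolation}
\pacs{89.75.-k}{Complex systems}
\pacs{05.70.Jk}{Critical point phenomena}

\abstract{
Network-specific estimates of the percolation threshold rely on a leading eigenvalue, which can be set by a vanishing fraction of the nodes and can then be wrong even for locally tree-like networks.
We replace the eigenvalue by the smallest diagonal correction that makes a Bethe Hessian positive semidefinite, a quantity given by a convex program.
For undirected networks with heterogeneous node and link retention probabilities, we prove under mild regularity conditions that large clusters require this correction to be extensive.
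We prove the converse for networks that are tree-like at the level of links, motifs or finite communities, and for networks of any topology whose links are all weak. In the absence of bottlenecks this gives the exact threshold for the giant component.
As a consequence, the non-backtracking formula for tree-like expanders becomes exact once a suitable vanishing fraction of the nodes is deleted.
}

\begin{document}
\maketitle

\section{Introduction}

Percolation on a network describes the reach of an epidemic \cite{Newman02} and the damage done by failures or attacks \cite{Callaway}. In both settings one wants the {\it percolation threshold}, the retention probability above which a finite fraction of the nodes stay connected. One also wants it for the network at hand, rather than for an ensemble.

Taylor and Restrepo \cite{TR} gave a heuristic answer for networks with bidirectional links: the threshold is reached when a matrix $D(q)$, built from the links and the retention probabilities, has leading eigenvalue one. The equivalent non-backtracking criterion was later shown to be a lower bound and proposed as the threshold of locally tree-like networks \cite{KNZ,HP,HP17}. It has since been corrected for short loops \cite{RC,Zhang17,CN}. On the rigorous side, the inverse adjacency eigenvalue $1/\lambda$ is the threshold for dense graphs \cite{BBCR}, and marks the appearance of components of size proportional to $\lambda$ in general graphs \cite{CMW}. For expanders, the threshold equals that of the infinite local limit \cite{BNP,ABS,RS}, which is the inverse branching number if that limit is a tree \cite{Lyons}. These results leave two gaps.
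(i) A leading eigenvalue responds to the densest part of a network, however small that part is. It can therefore miss the giant component by a wide margin \cite{PSC}, and correcting for short loops does not remove this effect.
(ii) The locality theorems describe an infinite object and give no formula in terms of a matrix of the finite network. Ren and Sun \cite{RS} raised the problem of relating the branching number to the non-backtracking eigenvalue.

In this Letter, we address both gaps for undirected networks. We show that what matters is whether an {\it extensive} correction is needed to restore the stability of $I-D(q)$. This gives a lower bound on the threshold that needs no assumption on loops, and we prove that the bound is exact for a large class of networks. The class allows arbitrary degree correlations and removal strategies, as well as clustering and communities; the last case was left open in ref.~\cite{TR}. The matrix we use is a Bethe Hessian \cite{WF,SKZ,Timar}. Semidefinite programs and diagonal corrections have been used before to suppress localized eigenvectors in community detection \cite{JMR,Zhang16}. Our contribution is the proof that such a correction locates the percolation threshold.

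\section{Analysis}

Consider a simple undirected network with $N$ nodes. Node $i$ is retained with probability $q_i>0$ and link $ij$ with probability $p_{ij}>0$, all independently, and $p_{ij}=0$ for unlinked pairs. Let $C(i)$ be the cluster of $i$, which is empty if $i$ is removed, and let $s$ be the size of the largest cluster. We write $\langle\cdot\rangle$ for an average over nodes, and $\Prob_i,\E_i,\Var_i$ for quantities conditioned on $i$ being retained. Limits refer to a sequence of networks with $N\to\infty$, and a set of $o(N)$ nodes is called {\it negligible}. The fraction of nodes in large clusters is measured by
\begin{equation}
S_k=\big\langle\Prob(|C(i)|\ge k)\big\rangle,\qquad S_\infty=\lim_{k\to\infty}\limsup_{N\to\infty}S_k .
\end{equation}

To account for loops, partition the links into {\it cells}. A cell is either a single link or a {\it module} with at least three nodes, such as a triangle or a community. We write $i\in a$ if a link of cell $a$ touches $i$, and $C_a(i)$ for the cluster of $i$ when only the links of $a$ are used. For $i,j\in a$ define
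\begin{equation}
t^a_{ij}=\Prob_i\big(j\in C_a(i)\big),\qquad T^a_{ij}=\sqrt{q_i/q_j}\;t^a_{ij}.
\end{equation}
The symmetric matrix $T^a$ describes connectivity within the cell. We combine the cells into the $N\times N$ matrix
\begin{equation}
H=I+\sum_a\big[(T^a)^{-1}-I_a\big],\label{H}
\end{equation}
where $I_a$ is the identity on the nodes of $a$ and each term is padded with zeros.

For motivation, suppose first that all cells are single links, and put $w_{ij}=p_{ij}\sqrt{q_iq_j}$. Then
\begin{equation}
H_{ii}=1+\sum_j\frac{w_{ij}^2}{1-w_{ij}^2},\qquad H_{ij}=-\frac{w_{ij}}{1-w_{ij}^2}\quad(i\ne j).\label{Hlink}
\end{equation}
The matrix $\tilde D=I-\mathrm{diag}(H_{ii})^{-1}H$ is the matrix $D(q)$ of ref.~\cite{TR} conjugated by $\mathrm{diag}(\sqrt{q_i})$. The estimate of ref.~\cite{TR} is thus the point where $H$ ceases to be positive semidefinite. By the weighted Ihara--Bass formula \cite{WF}, this is also the non-backtracking threshold. A small dense subnetwork suffices to cause such an instability, but that instability can be repaired by changing only a few diagonal entries. For general cells we therefore measure the cost of the repair,
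\begin{equation}
\Phi=\min\big\{\langle V\rangle:\ V_i\ge0,\ H+\mathrm{diag}(V)\succeq0\big\}.\label{Phi}
\end{equation}
This is a semidefinite program. Every feasible $V$ bounds $\Phi$ from above, and every test vector bounds it from below:
\begin{equation}
\Phi\ge-x^THx/N\qquad\mbox{for }x\in[0,1]^N.\label{test}
\end{equation}

We make two regularity assumptions throughout. Let $\ell^a_{ij}=p_{ij}$ if $a$ is the single link $ij$, let $\ell^a_{ij}=1$ if $i\neq j$ belong to the module $a$, and let $\ell^a_{ij}=0$ otherwise. Thus $t^a_{ij}\le\ell^a_{ij}$ for $i\ne j$. Put $\ell_{ij}=\sum_a\ell^a_{ij}$, and call $d_i=\sum_j\ell_{ij}$ the {\it load} of $i$. A node is {\it $K$-typical} if $d_i\le K$ and $q_i\ge1/K$.

\begin{itemize}
\item[(A1)] There is a fixed $\eta\in(0,1)$ with $\Prob_i(C_a(i)=\{i\})\ge\eta$ whenever $i\in a$.
\item[(A2)] For every $\varepsilon>0$ there is a $K$ such that, for large $N$, the sum of $1+d_i$ over the nodes that are not $K$-typical is at most $\varepsilon N$.
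\end{itemize}

For a single link, (A1) says that $p_{ij}q_j\le1-\eta$. It holds for modules, with a smaller $\eta$, if their links obey this bound and their internal degrees are bounded. It also makes $T^a$ invertible, since
\begin{equation}
\varphi^TT^a\varphi=\E\sum_C\varphi(C)^2\ge\eta|\varphi|^2,\qquad\varphi(C)=\sum_{i\in C}\frac{\varphi_i}{\sqrt{q_i}},\label{gram}
\end{equation}
where $C$ runs over the clusters of the cell. Assumption (A2) allows unbounded degrees, including power laws with exponent above two. It implies that
\begin{equation}
0\le f_i\le1,\quad\langle f\rangle\to0\quad\Longrightarrow\quad\langle df\rangle\to0.\label{UI}
\end{equation}

Exactness requires two further conditions.

\begin{itemize}
\item[(T)] Either (T1) for every $r$, all but $o(N)$ nodes have a tree as their ball of radius $r$ in the bipartite graph of nodes and cells; or (T2) all cells are single links and $\max p_{ij}\to0$.
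\item[(E)] The nodes can be split into a bounded number of groups without bottlenecks. That is, for every $\varepsilon>0$ there is an $\alpha>0$ such that, for large $N$, $\sum_{i\in A,\,j\in U\setminus A}p_{ij}\ge\alpha N$ whenever $A$ is a subset of a group $U$ and $|A|,|U\setminus A|\ge\varepsilon N$.
\end{itemize}

Nothing is assumed about how strongly the groups are linked to one another, and the sequence need not have a local limit.

To define thresholds, let the $q_i$, the $p_{ij}$, or both be proportional to a parameter $q$, any remaining probabilities being one. This covers node, link and mixed percolation with arbitrary weights. Let $q$ range over an interval $(0,q_{\max})$ at each point of which (A1) and (A2) hold. With $\inf\emptyset=q_{\max}$, set
\begin{equation}
q^*=\inf\{q:\limsup\E s/N>0\},\qquad q^*_\Phi=\inf\{q:\limsup\Phi>0\}.\label{qstar}
\end{equation}
Our main result has three parts.

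\begin{itemize}
\item[(I)] {\it If $\Phi\to0$, then $S_\infty=0$ and $\E s/N\to0$. Hence $q^*\ge q^*_\Phi$.}
\item[(II)] {\it Under (T), $\Phi\to0$ if and only if $S_\infty=0$.}
\item[(III)] {\it Under (T) and (E), $q^*=q^*_\Phi$.}
\end{itemize}

The proof has six steps. Steps 1--3 hold for each finite network. They compare $\Phi$ with a branching process and contain the main new estimates, eqs.~(\ref{upper}) and (\ref{lower}). Steps 4, 5 and 6 prove (I), (II) and (III), respectively.

\medskip
{\it Step 1: a branching process.}
We use message passing between cells, as in ref.~\cite{CN}, with a ghost field \cite{AB}. Start with one particle at node $i$. A particle at $j$ draws an independent copy of $C_b(j)$ under $\Prob_j$ for every cell $b\ni j$, except the cell through which it was born. It has one child, born through $b$, at each node of $C_b(j)\setminus\{j\}$. Mark each particle independently with probability $\gamma\in(0,1)$. Let $\theta_i$ be the probability that some particle is marked, and let $u_i^a$ be the same probability when the first particle does not use cell $a$. Then
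\begin{align}
Y_i^a&=1-\prod_{j\in C_a(i)\setminus\{i\}}(1-u_j^a),& z_i^a&=\E_iY_i^a,\nonumber\\
u_i^a&=1-(1-\gamma)\prod_{b\ni i,\,b\ne a}(1-z_i^b),& \theta_i&=u_i^a+(1-u_i^a)z_i^a,\label{MP}
\end{align}
where the first line defines $Y_i^a$ and $z_i^a$. So $\theta_i$ is the probability of a success among independent {\it trials at $i$}: a ghost trial with probability $\gamma$, and one trial with probability $z_i^a$ for each cell $a\ni i$. Note that $\gamma\le u_i^a\le\theta_i$.

This process dominates percolation, in the same way as a covering tree does \cite{BS}. To see this, mark the nodes of the network independently with probability $\gamma$, and let $W\ni i$ be a set of nodes. Consider the event that $i$ is marked or is joined to a marked node by a retained path in $W$. We claim that its $\Prob_i$-probability is at most $\theta_i$, and at most $u_i^a$ if the first link may not lie in $a$. We use induction on $|W|$ and the Harris inequality \cite{Harris}: increasing events of independent variables are positively correlated. By that inequality and eq.~(\ref{MP}), it suffices to show that $\Prob_i(E_b)\le z_i^b$, where $E_b$ is the event that there is such a simple path with first link in $b$.

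Let $C$ be the cluster of $i$ formed by the links of $b$ within $W$. On $E_b$, the last node of the path that lies in $C$ is some $j\neq i$. The rest of the path lies in $(W\setminus C)\cup\{j\}$ and does not start with a link of $b$. For a fixed set $C$, let $F_j$ be the event that such a continuation to a mark exists, possibly of length zero, when $j$ is treated as retained. By induction $\Prob(F_j)\le u_j^b$.

The event that the cluster equals $C$ is the intersection of two events. The first says that $C$ is retained and internally connected in $b$, and is independent of the second and of the $F_j$. The second says that no retained link of $b$ leads from $C$ to a retained node of $W\setminus C$, and is decreasing. By the Harris inequality, the probability of $E_b$ given $C$ is therefore at most $1-\prod_{j\in C\setminus\{i\}}(1-u_j^b)$. Since $C\subseteq C_b(i)$, averaging proves the claim. In particular,
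\begin{equation}
\big[1-(1-\gamma)^k\big]S_k\le\langle\theta\rangle.\label{dom}
\end{equation}

\medskip
{\it Step 2: an upper bound on $\Phi$.}
A symmetric matrix $T$ with nonnegative entries obeys $T\preceq\mathrm{diag}\big((Tv)_i/v_i\big)$ for every positive vector $v$. This follows from $2x_ix_j\le x_i^2v_j/v_i+x_j^2v_i/v_j$. Apply it to $T^a$ with $v_i=\sqrt{q_i}\,u_i^a$, invert, and sum over cells. This gives
\begin{equation}
H\succeq\mathrm{diag}\Big(1-\sum_{a\ni i}\frac{y_i^a}{u_i^a+y_i^a}\Big),\qquad y_i^a=\sum_{j\ne i}t^a_{ij}u_j^a,\label{schur}
\end{equation}
which is valid for any positive numbers $u_i^a$.

Now take these numbers from eq.~(\ref{MP}), and drop the indices on $u,y,z,\theta$. The difference $\theta-u$ is the probability that the trial of cell $a$ is the only success at $i$, so $\sum_a(\theta-u)\le\theta$. Also $y\ge z$. Hence
\begin{equation}
\sum_a\frac{y}{u+y}-1\le\sum_a\Big(\frac u\theta-\frac u{u+y}\Big)=\sum_a\frac u\theta\,\frac{y-z+uz}{u+y}\le\sum_a\Big(\frac{y-z}{y}+z\Big).
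\end{equation}
Here $z\le\sum_j\ell^a_{ij}\theta_j$. For a single link $y=z$. For a module, the Bonferroni inequality gives $y-z\le\frac12y\sum_{j\in a\setminus\{i\}}\theta_j$. So $V_i=\frac32\sum_j\ell_{ij}\theta_j$ is feasible in eq.~(\ref{Phi}), and
\begin{equation}
\Phi\le\tfrac32\langle d\,\theta\rangle.\label{upper}
\end{equation}

\medskip
{\it Step 3: a lower bound on $\Phi$.}
We use the test vector $x_i=\sqrt{q_i}\,\theta_i$. For a cluster $C$ of cell $a$, let $X_C=1-\prod_{j\in C}(1-u_j^a)$. For each $i\in C$ we have $X_C=u_i^a+(1-u_i^a)Y_i^a$, so $\E_iX_{C_a(i)}=\theta_i$. Taking $\varphi=(T^a)^{-1}x$ in eq.~(\ref{gram}), with $x$ restricted to $a$, we find
\begin{equation}
x^T(T^a)^{-1}x=2\varphi^Tx-\varphi^TT^a\varphi=\E\sum_C\big[2\varphi(C)X_C-\varphi(C)^2\big]\le\E\sum_CX_C^2.
\end{equation}
Let $M$ count the successes in independent trials with probabilities $u_i^a$, $i\in C$. Taking expectations in ${\bf 1}\{M\ge1\}\le M-\frac12M{\bf 1}\{M\ge2\}$ gives $X_C\le\sum_{i\in C}u_i^a(1-\frac12Y_i^a)$. Applying this to one factor of $X_C^2$ yields
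\begin{align}
x^T(T^a)^{-1}x&\le\sum_{i\in a}q_iu_i^a\,\E_i\Big[\big(1-\tfrac12Y_i^a\big)\big(u_i^a+(1-u_i^a)Y_i^a\big)\Big]\nonumber\\
&=\sum_{i\in a}q_iu_i^a\Big[\big(1-\tfrac12z_i^a\big)\theta_i-\tfrac12(1-u_i^a)\Var_iY_i^a\Big].\label{cell}
\end{align}

Next let $c_i$ be the number of cells containing $i$. Among the trials at $i$, let $\xi_a$ indicate a success of cell $a$, let $\xi_0$ indicate a success of the ghost, and let $M$ now be their total number of successes. The quantity
\[
\sum_a{\bf 1}\{M-\xi_a\ge1\}\big(1-\tfrac12\xi_a\big)-(c_i-1){\bf 1}\{M\ge1\}
\]
equals $\xi_0$ if $M\le1$, and equals $1-(M-\xi_0)/2\le\xi_0$ if $M\ge2$. Taking expectations,
\begin{equation}
\sum_au_i^a\big(1-\tfrac12z_i^a\big)\le(c_i-1)\theta_i+\gamma.\label{node}
\end{equation}
By eq.~(\ref{H}), $x^THx=\sum_ax^T(T^a)^{-1}x-\sum_i(c_i-1)q_i\theta_i^2$. When eqs.~(\ref{cell}) and (\ref{node}) are inserted, the terms in $c_i-1$ cancel, and eq.~(\ref{test}) gives
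\begin{equation}
\Phi+\gamma\ge\tfrac12\langle q_iG_i\rangle,\qquad G_i=\sum_{a\ni i}u_i^a(1-u_i^a)\Var_iY_i^a.\label{lower}
\end{equation}

\medskip
{\it Step 4: proof of (I).}
We show that
\begin{equation}
\Phi\to0\ \mbox{ and }\ \gamma\to0\quad\Longrightarrow\quad\langle\theta\rangle\to0.\label{key}
\end{equation}
Let $\beta_i=\sum_au_i^az_i^a$ and $d_i^a=\sum_j\ell^a_{ij}$. By (A1), $\Prob_i(Y_i^a>0)\le\min\{1-\eta,d_i^a\}$. The Cauchy--Schwarz inequality then gives $\Var_iY_i^a\ge\eta\,\E_i(Y_i^a)^2\ge\eta(z_i^a)^2/d_i^a$. Also $1-z_i^a\ge e^{-z_i^a/\eta}$ and $\sum_az_i^a\le d_i$, so $1-u_i^a\ge\frac12e^{-d_i/\eta}$ once $\gamma\le\frac12$. A second use of Cauchy--Schwarz shows that every $K$-typical node obeys
\[
G_i\ge\frac{\eta}{2K}\,e^{-K/\eta}\beta_i^2 .
\]
By eq.~(\ref{lower}) and (A2), the set $\{i:\beta_i>\delta\}$ is negligible for every $\delta>0$.

A small $\beta_i$ means that $i$ seldom has two routes to a mark. We now show that $\theta$ must then increase along the dominant route. Take independent trials with probabilities $r_j$. Let $P$ be the probability of some success, and $P_j$ that of a success other than $j$. Since $\sum_jr_j\ge P$ and $P_j\ge P-r_j$,
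\begin{equation}
P\le\max_jr_j+\Big(\sum_jr_jP_j\Big)^{1/2}.\label{trials}
\end{equation}
Applied to the cell trials at $i$, this gives
\begin{equation}
\theta_i\le\gamma+\sqrt{\beta_i}+\max_az_i^a.\label{point1}
\end{equation}
If $a$ is the single link $ij$, then $z_i^a\le(1-\eta)\theta_j$. If $a$ is a module, apply eq.~(\ref{trials}) to $P=Y_i^a$, for which $P_j\le Y_j^a$, and average. By (A1) and Jensen's inequality,
\begin{equation}
z_i^a\le(1-\eta)\max_{j\in a\setminus\{i\}}\theta_j+\Big(q_i^{-1}\sum_{j\in a\setminus\{i\}}\beta_j\Big)^{1/2}.\label{point2}
\end{equation}

Let $A(h)=\{i:\theta_i>h\}$, and suppose that $A\big((1+\frac\eta2)h\big)$ is negligible for some $h>0$. Fix $K$, and choose $\delta$ with $(K+1)\sqrt\delta\le\eta h/4$. Discard the nodes that have $\beta>\delta$ or share a module with such a node. They are negligible by eq.~(\ref{UI}).

Let $i\in A(h)$ be a remaining $K$-typical node, and take $N$ so large that $\gamma\le\eta h/4$. By eqs.~(\ref{point1}) and (\ref{point2}), the maximizing cell has $z_i^a\ge h/2$ and contains a node $j\ne i$ with $(1-\eta)\theta_j>(1-\frac\eta2)h$. Hence $j\in A\big((1+\frac\eta2)h\big)$ and $\ell_{ij}\ge h/2$. The number of such $i$ is at most $2/h$ times the total load of $A\big((1+\frac\eta2)h\big)$, which is $o(N)$ by eq.~(\ref{UI}). Letting $K\to\infty$ shows that $A(h)$ is negligible. Since $A(h)$ is empty for $h\ge1$, finitely many repetitions reach any $h>0$. This proves eq.~(\ref{key}).

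If $S_\infty>0$, then $S_{k_N}$ stays away from zero along a subsequence for some $k_N\to\infty$. With $\gamma=1/k_N$, eqs.~(\ref{dom}) and (\ref{key}) rule this out when $\Phi\to0$. Finally, $\E s/N\le S_k+k/N$ for every $k$, which completes (I).

\medskip
{\it Step 5: proof of (II).}
Let $Z_i$ be the total number of particles in the process started at $i$. We claim that, under (T) and for fixed $k$,
\begin{equation}
\langle\Prob(Z_i\ge k)\rangle\le\langle\Prob_i(|C(i)|\ge k)\rangle+o(1).\label{couple}
\end{equation}
Under (T1), the two probabilities are equal whenever the ball of radius $2k$ around $i$ is a tree.

Under (T2), let $K=(\max p_{ij})^{-1/2}$. The set $\mathcal X=\{i:d_i>K\}$ is negligible. Let $f_g(i)$ be the probability that the process visits $\mathcal X$ within $g$ generations. Then $f_{g+1}(i)\le{\bf 1}_{\mathcal X}(i)+\sum_j\ell_{ij}f_g(j)$, so $\langle f_k\rangle\to0$ by eq.~(\ref{UI}).

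Generate the process breadth first, until it dies out, has $k$ particles, or visits $\mathcal X$. Each particle samples its links, and samples the node at the far end of each retained link. Call the starting node and all sampled nodes {\it touched}. On average at most $1+kK$ nodes are touched. So the probability that a retained link ever leads to an already touched node is at most $k(1+kK)\max p_{ij}\to0$. Build a percolation trial from the first sample of each variable, sampling the unused variables independently. Unless the unlikely event above occurs, the particles occupy distinct nodes of $C(i)$. This proves eq.~(\ref{couple}).

Now let $\gamma\to0$. We have $\theta_i\le k\gamma+\Prob(Z_i\ge k)$. With $\varepsilon$ and $K$ as in (A2), it follows that $\limsup\langle\theta\rangle\le K\limsup S_k+\varepsilon$. If $S_\infty=0$, let $k\to\infty$ and then $\varepsilon\to0$ to obtain $\langle\theta\rangle\to0$. Equations~(\ref{UI}) and (\ref{upper}) give $\Phi\to0$, which together with (I) proves (II).

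\medskip
{\it Step 6: proof of (III).}
By (I) and (II), it remains to show that $S_\infty>0$ at $q$ implies $\limsup\E s/N>0$ at $(1+\delta)q$, for every small $\delta>0$. We adapt the sprinkling method \cite{AKS,BNP}. Let $\omega$ be a trial at $q$, and let $\omega'$ be an independent trial with probabilities $\delta q_i$ and $\delta p_{ij}$. The union of their retained nodes and links is dominated by a trial at $(1+\delta)q$.

We first claim that for each $\varepsilon>0$ there is a $\zeta>0$ with the following property for large $N$. Any two disjoint subsets $A,A'$ of a group $U$, each with at least $\varepsilon N$ nodes, are joined with probability at least $1-e^{-\zeta N}$ by a path whose links and interior nodes are retained in $\omega'$.

Take $\alpha$ from (E) for $\varepsilon/2$, and $K$ from (A2) for $\min\{\alpha,\varepsilon\}/4$. Let $L_0$ be the set of $K$-typical nodes of $A'$. Given $W_n=L_0\cup\dots\cup L_n$, let $L_{n+1}$ consist of the $K$-typical nodes $j\in U\setminus W_n$ with $\sum_{i\in W_n}p_{ij}\ge\alpha/4$. As long as $|U\setminus W_n|\ge\varepsilon N/2$, the links between $W_n$ and $U\setminus W_n$ have total weight at least $\alpha N$. Nodes outside $L_{n+1}$ receive at most $\alpha N/2$ of this weight, so $|L_{n+1}|\ge\alpha N/(2K)$. Thus $W_R$ misses fewer than $\varepsilon N/2$ nodes of $U$ for $R=\lceil2K/\alpha\rceil$. Some layer $L_n$ with $1\le n\le R$ therefore contains at least $\varepsilon N/(2R)$ nodes of $A$.

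Starting from these nodes, we descend through the layers. Suppose a set $F\subseteq L_n$ with $|F|\ge\xi N$ has been reached, where $n\ge1$. The links from $F$ to some earlier layer $L_m$ have weight at least $\alpha\xi N/(4R)$. For $j\in L_m$ put $b_j=\sum_{i\in F}p_{ij}\le K$. Independently for different $j$, node $j$ is retained and linked to $F$ in $\omega'$ with probability at least
\[
(\delta/K)\big(1-e^{-\delta b_j}\big)\ge\delta K^{-2}\big(1-e^{-\delta K}\big)b_j .
\]
By the Chernoff bound, at least $\xi'N$ nodes of $L_m$ are reached except with exponentially small probability. Here $\xi'>0$ and the exponential rate depend only on $\xi,\alpha,K,\delta$. Each descent uses fresh variables, and at most $R$ descents lead to $L_0$. This proves the claim.

Now put $\sigma=S_\infty/3$, and let $3\varepsilon$ be $\sigma$ divided by the largest possible number of groups. Fix $k>1/\zeta$. For infinitely many $N$ we have $S_k\ge2\sigma$. With probability at least $\sigma$, some group $U$ then has $3\varepsilon N$ or more nodes in $\omega$-clusters of size at least $k$. There are at most $N/k$ such clusters. Suppose that no cluster of $\omega\cup\omega'$ contains $\varepsilon N$ of these nodes. Then the $\omega$-clusters can be split into two families, each holding at least $\varepsilon N$ of these nodes, that $\omega'$ fails to join. By the claim, this has conditional probability at most $2^{N/k}e^{-\zeta N}\to0$. Hence $\limsup\E s/N\ge\sigma\varepsilon$, and (III) is proved.

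\medskip
When all cells are single links, the criterion has two simpler forms. The first replaces power iteration of $\tilde D$ by its clipped version,
\begin{equation}
x_i\leftarrow\min\{1,(\tilde Dx)_i\},\qquad\mbox{starting from }x_i=1.\label{clip}
\end{equation}
The iterates decrease to a fixed point $x^*$, which lies above every $x\in[0,1]^N$ with $x\le\tilde Dx$. We claim that
\begin{equation}
\Phi=-\langle Hx^*\rangle=\max_{x\in[0,1]^N}\big(-x^THx/N\big).\label{box}
\end{equation}
Indeed, $V=-Hx^*$ is nonnegative and vanishes wherever $x_i^*<1$, so $(H+\mathrm{diag}(V))x^*=0$. On each connected component, $x^*$ is either positive or zero. In the first case $H+\mathrm{diag}(V)$ has a positive null vector and nonpositive off-diagonal entries, so it is positive semidefinite there. In the second case $\tilde D$ has spectral radius below one there, since otherwise its normalized Perron vector would lie below $x^*$. Then $H$ is positive definite on that component. Hence $\Phi\le\langle V\rangle=-x^{*T}Hx^*/N$, and eq.~(\ref{test}) gives equality.

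The second form involves the non-backtracking matrix $B$. It is indexed by directed links, and its nonzero entries are $B_{i\to j,\,j\to m}=p_{jm}q_m$ for $m\ne i$. Write $\rho$ for the spectral radius. Under (A1) and (A2) alone,

\begin{itemize}
\item[(IV)] {\it $\Phi\to0$ if and only if a negligible set of nodes can be deleted so that $\rho(B)\le1+o(1)$ on the remaining network.}
\end{itemize}

To prove this, suppose first that $\Phi\to0$. Take $\gamma=1/N$, so that $\varepsilon=\langle\theta\rangle^{1/2}\to0$ by eq.~(\ref{key}). Delete the nodes with $\theta_i>\varepsilon$, of which there are at most $\varepsilon N$. At every remaining node, $u_i^a\ge(1-\varepsilon)\sum_{b\ne a}z_i^b$, as is seen by counting outcomes with exactly one success. So $Bu\le u/(1-\varepsilon)$ for a positive vector $u$, and $\rho(B)\le1/(1-\varepsilon)$.

Conversely, choose $\mu=1+o(1)$ with $\mu>\max\{1,\rho(B)\}$ for the remaining network. The positive vector $u=\sum_{n\ge0}(B/\mu)^n{\bf 1}$ obeys $Bu\le\mu u$, so $u_i^a+y_i^a\ge\mu^{-1}\sum_by_i^b$. Equation~(\ref{schur}) then gives $H\succeq-(\mu-1)I$ for that network. Restoring a link $ij$ adds $(T^a)^{-1}-I_a\succeq-p_{ij}I_a$. The deleted nodes have total load $o(N)$, so $\Phi\to0$.

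For uniform node or link percolation, $B=qB_0$, where $B_0$ is the unweighted non-backtracking matrix. Under (T1) and (E), results (III) and (IV) give
\begin{equation}
q^*=\min\{1,\Lambda^{-1}\},\qquad\Lambda=\inf_{|\mathcal X|=o(N)}\ \limsup_{N\to\infty}\rho\big(B_0\mbox{ with }\mathcal X\mbox{ deleted}\big).\label{trim}
\end{equation}
This is the formula of ref.~\cite{KNZ}, with the one change needed to make it exact. Suppose in addition that (E) holds with a single group and that the networks converge locally to an infinite tree. Then the link threshold is the inverse branching number of that tree \cite{RS,Lyons}. So the branching number equals $\max\{1,\Lambda\}$, which supplies the relation sought in ref.~\cite{RS} for sequences obeying (A2).

\section{Examples}

We now recover known thresholds, show where the eigenvalue criterion fails, and derive upper bounds. All the examples are analytical.

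We begin with clustering. Let every node lie in $c\ge2$ cliques of $m$ nodes, taken as the cells, and let the retention probabilities be uniform. All off-diagonal entries of $T^a$ then equal one number $t$. The constant vector minimizes the Rayleigh quotient of every $(T^a)^{-1}$, and hence that of $H$. Therefore
\begin{equation}
\Phi=\frac{\max\{0,(c-1)(m-1)t-1\}}{1+(m-1)t}.
\end{equation}
For $m=2$ we have $t=q$ and $q_\Phi^*=1/(c-1)$. For link percolation on triangles, $t=q+q^2-q^3$. With $c=2$ this gives $q_\Phi^*\approx0.403$, whereas the non-backtracking estimate on links is $1/3$. These values agree with ensemble theory \cite{Newman09,Miller}, and by (III) they are the true thresholds of every such network obeying (T1) and (E).

Next take a 3-regular network obeying (T1) and (E). Add links so that about $N^{1/3}$ of its nodes span a $k$-regular subnetwork, and use single links as cells. The eigenvalue estimates of refs.~\cite{TR,KNZ,HP} drop to at most $1/(k-1)$, and they tend to zero if the subnetwork is a clique. The added load is $o(N)$, so (A2), (T1) and (E) still hold. Deleting the chosen nodes shows that $\Lambda\le2$, while the test vector $x={\bf 1}$ shows that $q^*_\Phi\le1/2$. Our criterion thus gives the true value $q^*=1/2$ for every $k$.

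Test vectors provide upper bounds on the threshold, which eigenvalue bounds do not. Assume (T1) and (E) with single-link cells and uniform percolation, and let $k_i$ be the degree of $i$. Equation~(\ref{Hlink}) gives
\begin{equation}
(1-q^2)\,x^THx=\sum_i\big[1+q^2(k_i-1)\big]x_i^2-2q\sum_{\mathrm{links}\ ij}x_ix_j .
\end{equation}
The choice $x={\bf 1}$ yields $q^*\le1/(\langle k\rangle-1)$ when the limiting mean degree exceeds two. For bounded degrees, the choice $x_i\propto\sqrt{k_i}$ yields
\begin{equation}
q^*\le\frac{2}{J+\sqrt{J^2-4\kappa}}\qquad\mbox{if }J^2>4\kappa.
\end{equation}
Here $\kappa$ is the limit of $\langle k(k-1)\rangle/\langle k\rangle$, and $J$ is the limit of the average of $\sqrt{k_ik_j}$ over links. This bound responds to degree correlations, requires no Markov property, and is an equality for regular networks of degree at least three.

Turning to weak links, condition (T2) places no restriction on clustering. Since $\sum_{ij}w_{ij}^2=o(N)$ in this case, eq.~(\ref{box}) becomes
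\begin{equation}
\Phi=\max_{x\in[0,1]^N}\frac1N\Big(\sum_{i,j}w_{ij}x_ix_j-\sum_ix_i^2\Big)+o(1).
\end{equation}
For link percolation on a dense network, $w_{ij}=O(1/N)$. If the leading eigenvalue of $w$ exceeds one, its unit eigenvector has entries of order at most $N^{-1/2}$, and it can be rescaled to a test vector. The criterion then reduces to the threshold $1/\lambda$ of ref.~\cite{BBCR}. In sparser networks the eigenvector may localize, but (II) and (III) continue to apply.

Finally, we explain the restriction to undirected networks. By the argument for (IV), deleting a negligible set of nodes does not affect whether $\Phi\to0$ for single-link cells. With one-way links, no criterion with this property can be exact for the largest strongly connected component.

Arrange layers $l=-L,\dots,L$ in a cycle, with sizes $N_l\propto2^{-|l|}$. Retain a {\it strong} link from each node of a layer $l$ to each node of the next layer $l'$ with probability $2/\min\{N_l,N_{l'}\}$. Retain a {\it weak} link for every ordered pair of nodes, in layers $l$ and $l'$, with probability $\epsilon_l\epsilon_{l'}/N$, where $\epsilon_l=10^{-|l|-1}$. The weak links ensure the directed analogue of (E). For fixed $L$, Theorem 1 of ref.~\cite{BGJ} states that the largest strong component has $\sum_lN_l\pi_l^+\pi_l^-+o(N)$ nodes with high probability. Here $\pi_l^\pm$ are the survival probabilities of the forward and backward multitype Poisson branching processes.

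Every node has mean in- and out-degree at least two, so this component holds a fraction of the nodes that is bounded below uniformly in $L$. Now delete layer $L$. The strong links no longer form cycles, and a node of layer $l$ has on average at most $4^{|l|+|l'|}$ descendants in layer $l'$ through them. Since $\sum_l\epsilon_l4^{|l|}<1$, the forward process is subcritical and the giant component disappears. If $L\to\infty$ slowly enough, these conclusions persist and the deleted layer is negligible.

\section{Conclusions}

We have shown that percolation in undirected networks is governed by the extensive instability of a Bethe Hessian. The estimate of ref.~\cite{TR} and the non-backtracking estimate mark the point where $\Phi$ first becomes nonzero. Under (T) and (E), the giant component appears where $\Phi$ becomes of order one. This criterion has several advantages.
(i) It gives a lower bound on the threshold whatever the loop structure. With single-link cells, this bound is never weaker than the limiting eigenvalue bound and can be much stronger.
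(ii) It is exact for networks that are tree-like at the level of links, motifs or finite communities, and for networks with weak links, provided they split into boundedly many groups without bottlenecks.
(iii) It handles heterogeneous node and link removal without an ensemble.
(iv) It is computed from the finite network by a convex program, which for single links reduces to the iteration in eq.~(\ref{clip}).

Some cases remain outside the theory. The exactness is asymptotic, and we have not studied finite-size corrections. For lattices and other networks whose loops cannot be confined to cells, we obtain only the lower bound (I). Without (E), large clusters need not merge, and $\Phi$ then detects $S_\infty$ rather than the giant component. For networks with one-way links, which ref.~\cite{TR} also treats, our last example shows that an exact criterion must be sensitive to small sets of nodes. Finding such a criterion is an open problem.

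\end{document}
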